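\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Ad}{Ad}

\title[Eigenvalue inequalities on homogeneous spaces]{Dirichlet--Neumann eigenvalue inequalities on homogeneous spaces and for H\"ormander operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Friedlander's inequality $\mu_{k+1}\le\lambda_k$ between the Neumann and Dirichlet eigenvalues holds on every noncompact homogeneous Riemannian or sub-Riemannian manifold. It is strict on noncompact semisimple Lie groups and on simply connected solvable Lie groups other than the line. We also prove the strict inequality for every dilation-homogeneous H\"ormander operator in dimension at least two, which solves a problem of Frank, Helffer and Laptev. The proofs combine Filonov's method with trial functions obtained from induced representations, and with a new argument excluding equality that uses only two explicit solutions.
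\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Invariant sub-Laplacians}\label{setting}
Let $M$ be a manifold of positive dimension of one of the following two types.

\begin{enumerate}
\item[(I)] {\it $M=G/K$, where $G$ is a connected Lie group and $K$ is a compact subgroup. It carries a $G$-invariant bracket generating subbundle of $TM$ with a $G$-invariant inner product, and a $G$-invariant measure.}

\smallskip

\item[(II)] {\it $M=\R^n$ with the Lebesgue measure and the dilations $h_t(x)=(t^{r_1}x_1,\dots,t^{r_n}x_n)$, where $r_1\le\dots\le r_n$ are positive integers. It carries smooth real vector fields $X_1,\dots,X_m$ such that $X_j(f\circ h_t)=t\,(X_jf)\circ h_t$, and which, together with their iterated commutators, span the tangent space at the origin.}
\end{enumerate}

Type (I) includes all connected homogeneous Riemannian manifolds and all connected Lie groups with a left invariant sub-Riemannian structure. Type (II) includes Carnot groups and the Baouendi--Grushin spaces. We write $\nabla$ for the horizontal gradient, which is $(X_1,\dots,X_m)$ for type (II), and set $\Delta=\operatorname{div}\nabla$.

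For a nonempty open set $\Omega\subset M$, let $S^1(\Omega)$ consist of all complex valued $u\in L^2(\Omega)$ with $\nabla u\in L^2(\Omega)$, and let $S^1_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in this space. We call $\Omega$ {\it admissible} if the embedding $S^1(\Omega)\subset L^2(\Omega)$ is compact. Neither boundedness nor connectedness of $\Omega$ is required. On an admissible set the Neumann and Dirichlet problems for $-\Delta$ have discrete spectra
$$
0=\mu_1\le\mu_2\le\dots\to\infty,\qquad 0\le\lambda_1\le\lambda_2\le\dots\to\infty,
$$
given by
\begin{equation}\label{minmax}
\mu_k=\min_{V\subset S^1(\Omega)}\,\max_{0\ne u\in V}\frac{\int_\Omega|\nabla u|^2}{\int_\Omega|u|^2},\qquad
\lambda_k=\min_{V\subset S^1_0(\Omega)}\,\max_{0\ne u\in V}\frac{\int_\Omega|\nabla u|^2}{\int_\Omega|u|^2},
\end{equation}
where $V$ runs over subspaces of dimension $k$.

\subsection{Main results}
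The first theorem determines all homogeneous spaces on which Friedlander's inequality is valid.

\begin{theorem}\label{main1}
Let $M$ be of type {\rm (I)}. The inequality
\begin{equation}\label{weak}
\mu_{k+1}\le\lambda_k
\end{equation}
holds for every admissible $\Omega\subset M$ and every $k\ge1$ if and only if $M$ is noncompact.
\end{theorem}

Equality can occur in \eqref{weak} in any dimension, see section \ref{cylinders}. It is excluded as soon as $G$ has a suitable quotient.

\begin{theorem}\label{main2}
Let $M=G/K$ be of type {\rm (I)}. Suppose that there is a continuous homomorphism of $G$ onto one of the following groups:
\begin{enumerate}
\item[(a)] $\R^2$;
\item[(b)] the group of maps $z\mapsto e^{a\theta}z+b$ with $\theta\in\R$, where either $z,b\in\R$ and $a=1$, or $z,b\in\C$ and $a\in\C$ is fixed with $\operatorname{Re}a=1$;
\item[(c)] a noncompact Lie group having no nonzero continuous homomorphism to $\R$.
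\end{enumerate}
Then for every admissible $\Omega\subset M$ and every $k\ge1$,
\begin{equation}\label{strict}
\mu_{k+1}<\lambda_k.
\end{equation}
\end{theorem}

\begin{cor}\label{cor}
The strict inequality \eqref{strict} holds if the quotient of $G$ by its radical is noncompact. It also holds if $G$ is simply connected, solvable and of dimension at least two.
\end{cor}

In particular, \eqref{strict} holds on every homogeneous Hadamard manifold of dimension at least two, because such a manifold has a simply transitive solvable group of isometries \cite{Hei}.

\begin{theorem}\label{main3}
Let $M=\R^n$ be of type {\rm (II)} with $n\ge2$. Then \eqref{strict} holds for every admissible $\Omega\subset M$ and every $k\ge1$.
\end{theorem}

Theorem \ref{main3} was proved in \cite[Theorem 2]{FHL} under an additional codimension assumption, which amounts to $r_1=r_2=1$. Whether it can be removed is posed there as an open problem, and this is noted to be unclear even for $\partial_x^2+x^2\partial_y^2$. The remaining restriction $n\ge2$ is necessary, since $\mu_{k+1}=\lambda_k$ on an interval.

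\begin{remark}
Theorem \ref{main2} is a sufficient condition, and we do not classify all spaces on which equality can occur in \eqref{weak}. For example, for a general left invariant structure on the group of maps $z\mapsto cz+b$, with $c\in\C\setminus\{0\}$ and $b\in\C$, we obtain \eqref{weak} but not \eqref{strict}.
\end{remark}

\subsection{Discussion}\label{discussion}
For Euclidean domains, \eqref{weak} is due to Friedlander \cite{Fri}, following earlier results for convex domains by Payne \cite{Pay} and by Levine and Weinberger \cite{LW}. Filonov \cite{Fil} obtained \eqref{strict} in dimensions $n\ge2$ by adjoining a plane wave to the first $k$ Dirichlet eigenfunctions. All our proofs rest on his device.

The problem of finding the manifolds on which \eqref{weak} holds was raised by Mazzeo \cite{Maz}. He proved the inequality for symmetric spaces of noncompact type, and in the presence of a distance function whose level sets have constant mean curvature. He also observed that it fails for some domains on the sphere; see further \cite{AM}. In the subelliptic setting, Hansson \cite{Han} proved a partial result on the Heisenberg group, and Frank and Laptev \cite{FL} proved \eqref{strict} there. Frank, Helffer and Laptev \cite{FHL} then treated all Carnot groups. Related results for surfaces and for operators with variable coefficients can be found in \cite{HMZ} and \cite{Sch}.

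A nonzero homomorphism $G\to\R$ provides a substitute for a linear function, and hence for plane waves. When it exists, \eqref{weak} follows from the arguments of \cite{Maz} and \cite{FHL} with little change. The new case of Theorem \ref{main1} is that of groups having no such homomorphism, for instance $SL_2(\R)$ or the group of Euclidean motions, equipped with an arbitrary left invariant structure. We replace the plane wave by a solution of the Helmholtz equation that takes values in a Hilbert space and has harmonic squared norm. Averaging over a family of solutions was used for the same purpose in \cite{FL}, where the family is a Landau level. Here it is the orbit of the ground state of an induced representation, and the inducing character is chosen to produce the required eigenvalue.

The proofs of strictness in \cite{Fil,FL,FHL} need infinitely many independent solutions with Rayleigh quotient at most $\lambda_k$. For the Baouendi--Grushin plane only two plane waves are available, and this is the obstacle in \cite{FHL}. We note that equality would force a plane wave to be orthogonal to every other solution, with respect to the form $\int(|\nabla u|^2-\lambda_k|u|^2)$. We then exhibit a solution for which this fails on every set of positive measure.

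\subsection{Plan of the paper}
Section 2 contains examples. In section 3 we put Filonov's argument in the form that we need, and prove two lemmas that make it applicable to all admissible sets. The vector valued solutions are constructed in section \ref{twisted}, and the main results are proved in sections \ref{proof1}--\ref{proof3}.

\section{Examples}

\subsection{Compact spaces and cylinders}\label{cylinders}
If $M$ is compact, then $\Omega=M$ is admissible and $\lambda_1=0<\mu_2$. Thus \eqref{weak} fails. In the Riemannian case with $\dim M\ge2$ it also fails for the complement of a small geodesic ball, cf.\ \cite{Maz,AM}.

Now let $M=\R\times N$, where $N$ is a compact connected homogeneous Riemannian manifold with first positive eigenvalue $\sigma$. For $\Omega=(0,\ell)\times N$, separation of variables gives
$$
\mu_{k+1}=\lambda_k=\pi^2k^2/\ell^2\qquad\text{whenever}\quad \pi^2k^2/\ell^2\le\sigma .
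$$
So Theorem \ref{main1} cannot be improved without further assumptions.

\subsection{The group of Euclidean motions}
Let $G=\R^2\rtimes SO(2)$, with coordinates $(x,y,\varphi)$, and let
$$
\Delta=\partial_\varphi^2+(\cos\varphi\,\partial_x+\sin\varphi\,\partial_y)^2 .
$$
The group has no nonzero homomorphism to $\R$, but its cocompact subgroup $\R^2$ does. The function $w=e^{itx}\psi(\varphi)$ satisfies $-\Delta w=Ew$ when $\psi$ is a periodic solution of the Mathieu equation
$$
-\psi''+t^2\cos^2\!\varphi\;\psi=E\psi .
$$
The lowest eigenvalue $E(t)$ runs from $0$ to $\infty$ as $t$ does. Although $|w|$ is not constant, the average of $|w|^2$ over all rotations is. Section \ref{twisted} extends this construction to an arbitrary noncompact group.

\subsection{Baouendi--Grushin operators}
The two examples singled out in \cite{FHL} are
$$
\partial_x^2+x^{2a}\Delta_y\quad(x\in\R,\ a=1,2,\dots)\qquad\text{and}\qquad
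\partial_{1}^2+(x_1\partial_2+\dots+x_{n-1}\partial_n)^2 .
$$
Both are of type (II) with a single coordinate of weight one. For $\partial_x^2+x^2\partial_y^2$, the proof of Theorem \ref{main3} shows that $\mu_{k+1}\ge\lambda_k=\kappa^2$ would imply
$$
\int_\Omega\bigl(\kappa^2x^2-\sin^2\kappa x\bigr)\,dx\,dy=0,
$$
which is impossible.

\section{Solutions of the Helmholtz equation as trial functions}\label{trial}

From now on $M$ is noncompact, so that $|M|=\infty$, and $\Omega$ is admissible. Functions in $S_0^1(\Omega)$ are extended by zero, and this extension commutes with $\nabla$.

We use three standard consequences of the bracket condition, the first two of which follow from \cite{Hor}. Distributional solutions of $\Delta u+\lambda u=0$ are smooth. A sequence that is bounded in $S^1_{\rm loc}(M)$ has a subsequence converging in $L^2_{\rm loc}(M)$. A distribution $u$ on $M$ with $\nabla u=0$ is constant. In particular, $\lambda_1>0$.

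\subsection{Integrability}
Fix a proper, locally Lipschitz function $d\colon M\to[0,\infty)$ such that $|\nabla d|\le1$ and $\int_Me^{-c_0d}<\infty$ for some $c_0>0$. For type (I), extend the horizontal inner product to an invariant Riemannian metric, and let $d$ be the distance from the base point. The volume of balls grows at most exponentially, since the curvature is bounded. For type (II), take a small multiple of $(1+\sum_i x_i^{2N/r_i})^{1/(2N)}$, where $N=r_1\cdots r_n$.

The following fact is classical in $\R^n$, see \cite[Chapter 6]{AF}.

\begin{lemma}\label{decay}
We have $\int_\Omega e^{cd}<\infty$ for every $c>0$. In particular, $|\Omega|<\infty$.
\end{lemma}

\begin{proof}
We may assume that $c\ge c_0$. By compactness of the embedding, there is $R$ such that
$$
\int_{\Omega\cap\{d>R\}}|u|^2\le\frac{1}{2(1+c^2)}\int_\Omega\bigl(|u|^2+|\nabla u|^2\bigr),\qquad u\in S^1(\Omega).
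$$
The functions $u_j=\exp\bigl(\frac c2\min\{d,\,2j-d\}\bigr)$ belong to $L^2(M)$ and satisfy $|\nabla u_j|\le cu_j$. Hence $\int_\Omega u_j^2\le2\int_{\{d\le R\}}e^{cd}$. It remains to let $j\to\infty$.
\end{proof}

\subsection{Common eigenfunctions}
The next lemma takes the place of the unique continuation argument in \cite{Fil}. For type (I) its proof uses a translation trick of Amrein and Berthier \cite{AB}.

\begin{lemma}\label{common}
No Neumann eigenfunction of $\Omega$ with a positive eigenvalue belongs to $S_0^1(\Omega)$.
\end{lemma}

\begin{proof}
Suppose that $\phi\in S^1_0(\Omega)$ is such an eigenfunction, with eigenvalue $\lambda>0$. Testing the equation with restrictions of functions from $C_c^\infty(M)$, we see that $\Delta\phi+\lambda\phi=0$ on all of $M$.

For type (II), the functions $\phi\circ h_t$, $t>0$, are eigenfunctions of the Friedrichs realization of $-\Delta$ in $L^2(\R^n)$, with distinct eigenvalues $t^2\lambda$. This contradicts the separability of $L^2(\R^n)$.

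For type (I), consider the closed subspace of $L^2(M)$ formed by all solutions of $\Delta u+\lambda u=0$. Its elements are smooth, so evaluation at a point is a bounded functional on it, by the closed graph theorem. By invariance, the norm $C$ of this functional does not depend on the point. Thus $\sum|u_i|^2\le C^2$ for any orthonormal family of solutions. Integrating, we find that the solutions vanishing almost everywhere outside a set $A$ form a space of dimension at most $C^2|A|$.

Let $A_0=\{\phi\ne0\}$, so that $0<|A_0|<\infty$. Suppose that a set $A_{j-1}\supset A_0$ of finite measure has been defined. The function $g\mapsto|gA_0\setminus A_{j-1}|$ is continuous, vanishes at the identity, and tends to $|A_0|$ as $g\to\infty$. Since $G$ is connected and noncompact, it takes a value in $(0,2^{-j}]$ at some point $g_j$. Put $A_j=A_{j-1}\cup g_jA_0$. The translates of $\phi$ by $g_1,g_2,\dots$ are then linearly independent, and all of them vanish outside a set of measure at most $|A_0|+1$. This is a contradiction.
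\end{proof}

\subsection{Filonov's argument}
Fix $k\ge1$ and put $\lambda=\lambda_k$. Define
$$
q(u,v)=\int_\Omega\bigl(\nabla u\cdot\nabla\bar v-\lambda u\bar v\bigr),\qquad q(u)=q(u,u),
$$
and let $\cS=\{f\in S^1(\Omega):\Delta f+\lambda f=0\text{ in }\Omega\}$.

\begin{prop}\label{filonov}
{\rm (i)} If $q(f)\le0$ for some $f\in\cS\setminus S_0^1(\Omega)$, then $\mu_{k+1}\le\lambda_k$.

{\rm (ii)} Suppose that $\mu_{k+1}\ge\lambda_k$. Then $q\ge0$ on $\cS$, the set $\cS_0=\{f\in\cS:q(f)=0\}$ is a finite-dimensional subspace, and
\begin{equation}\label{radical}
q(u,f)=0\qquad\text{for all }u\in\cS,\ f\in\cS_0 .
\end{equation}
\end{prop}

\begin{proof}
Let $U$ be the span of the first $k$ Dirichlet eigenfunctions. Then $q\le0$ on $U$, and $q(f,u)=0$ for all $f\in\cS$ and $u\in U$. Therefore, if $f\in\cS\setminus U$ and $q(f)\le0$, we have
\begin{equation}\label{sum}
q(u+cf)=q(u)+|c|^2q(f)\le0,\qquad u\in U,\ c\in\C .
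\end{equation}
The space $U+\C f$ has dimension $k+1$, so (i) follows from \eqref{minmax}.

To prove (ii), take $f$ as in \eqref{sum}. Choose $v=u+cf\ne0$ orthogonal in $L^2(\Omega)$ to the first $k$ Neumann eigenfunctions. Then
$$
0\le(\mu_{k+1}-\lambda)\int_\Omega|v|^2\le q(v)\le0 .
$$
Hence $q(v)=0$, and $v$ lies in the Neumann eigenspace $\mathcal N$ corresponding to $\lambda$. Lemma \ref{common} gives $c\ne0$. It follows that $q(f)=0$ and $f\in U+\mathcal N$. As $q$ vanishes on $\cS\cap U$, we have shown that $q\ge0$ on $\cS$ and that $\cS_0\subset U+\mathcal N$. The Cauchy--Schwarz inequality for $q$ on $\cS$ now gives \eqref{radical}, and shows that $\cS_0$ is a subspace.
\end{proof}

\begin{cor}\label{vector}
Let $F$ be a smooth, nowhere vanishing map from $M$ to a Hilbert space. Suppose that $\Delta F+\lambda F=0$, that $\Delta|F|^2=0$, and that $|F|^2\le Ce^{cd}$ for some $C,c>0$. Then $\mu_{k+1}\le\lambda_k$. The inequality is strict if $F(\Omega)$ spans an infinite-dimensional subspace.
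\end{cor}

\begin{proof}
We have $|\nabla F|^2-\lambda|F|^2=\frac12\Delta|F|^2=0$. Let $f_i$ be the coordinates of $F|_\Omega$ in an orthonormal basis of the closed span of $F(\Omega)$. They are linearly independent. By Lemma \ref{decay} they belong to $\cS$, and $\sum_iq(f_i)=0$, where the series converges absolutely.

Suppose that $\mu_{k+1}\ge\lambda_k$. By Proposition \ref{filonov}(ii), all $f_i$ belong to $\cS_0$, so there are only finitely many of them. This proves the last assertion.

If $\mu_{k+1}>\lambda_k$, then Proposition \ref{filonov}(i) shows in addition that all $f_i$ belong to $S_0^1(\Omega)$. Let $\chi$ be the indicator function of $\Omega$. Then $\nabla(\chi F)=\chi\nabla F$ on $M$, and the product rule applied to $\chi=\langle\chi F,F\rangle/|F|^2$ gives $\nabla\chi=0$. So $\chi$ is constant, which contradicts $0<|\Omega|<\infty=|M|$.
\end{proof}

\section{Proofs of the main results}

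\subsection{Twisted eigenfunctions}\label{twisted}
Let $M=G/K$ be of type (I). We identify functions on $M$ with right $K$-invariant functions on $G$. Choose an $\Ad K$-invariant complement to the Lie algebra of $K$. The horizontal space at the base point becomes a subspace of this complement. Let $X_1,\dots,X_m$ be an orthonormal basis of that subspace, viewed as left invariant vector fields on $G$. Then $|\nabla u|^2=\sum|X_ju|^2$. Put $L=\sum X_j^2$.

Every continuous homomorphism $\theta\colon G\to\R$ vanishes on $K$, and so is a function on $M$. The derivatives $X_j\theta$ are constants, not all zero unless $\theta=0$, and $|\theta|\le Cd$. One such homomorphism is $\tau=\log\det\Ad$. The measure on $M$ lifts to a left Haar measure $d_\ell x$, and $d_rx=e^{\tau}d_\ell x$ is a right Haar measure. The fields $X_j$ preserve $d_rx$. Hence $\Delta=L-\nabla\tau\cdot\nabla$, and
\begin{equation}\label{gauge}
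\Delta e^\tau=0,\qquad \Delta\bigl(e^{\tau/2}\psi\bigr)=e^{\tau/2}(L-\lambda_*)\psi,\qquad\text{where }\lambda_*=\tfrac14|\nabla\tau|^2 .
\end{equation}
It follows that
\begin{equation}\label{bottom}
\lambda_1-\lambda_*=\inf_{0\ne\psi\in C_c^\infty(\Omega)}\frac{\int_G|\nabla\psi|^2\,d_rx}{\int_G|\psi|^2\,d_rx}>0 .
\end{equation}
Indeed, if $\lambda_1=\lambda_*$, then a first Dirichlet eigenfunction would be a constant multiple of $e^{\tau/2}$ on all of $M$, although it vanishes outside $\Omega$.

We begin with a group-theoretic lemma. The facts about Lie groups used in its proof can be found in \cite{Kna}.

\begin{lemma}\label{subgroup}
Every noncompact connected Lie group $G$ has a closed subgroup $P$, with $P\backslash G$ compact, that admits a continuous homomorphism $\theta$ onto $\R$. One can arrange that either $P$ is normal, or $P\backslash G$ has no $G$-invariant probability measure.
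\end{lemma}

\begin{proof}
Let $R$ be the radical of $G$, and let $S$ be the adjoint group of $G/R$. Suppose first that $S$ is noncompact, with Iwasawa decomposition $S=ANK'$. Let $P$ be the preimage of $AN$ in $G$, and let $\theta$ come from a homomorphism of $A$ onto $\R$. The space $P\backslash G=AN\backslash S$ is compact. It has no invariant probability measure, because $S$ is unimodular and $AN$ is not.

If $S$ is compact, then so is $G/R$, by Weyl's theorem. Hence $R$ is noncompact. The closures $R=P_0\supset P_1\supset\dots$ of the terms of its derived series are connected, normal in $G$, and eventually trivial. Let $i$ be the first index for which $P_i/P_{i+1}$ is noncompact. Then $P=P_i$ is cocompact in $G$, and the connected abelian group $P_i/P_{i+1}$ maps onto $\R$.
\end{proof}

Fix a closed cocompact subgroup $P\subset G$ and a continuous homomorphism $\theta$ of $P$ onto $\R$. We recall the invariant integration on $P\backslash G$ that underlies unitary induction. Let $d_rp$ be a right Haar measure on $P$, and let $d_\ell p$ be its image under inversion. Define positive characters $\delta$ and $\rho$ of $P$ by
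$$
\int_Gh(px)\,d_rx=\delta(p)\int_Gh(x)\,d_rx,\qquad \rho(p)\,d_\ell p=\delta(p)\,d_rp .
$$
For a compactly supported integrable function $h$ on $G$, put
$$
h^\#(x)=\int_Ph(px)\,\rho(p)^{-1}\,d_rp .
$$
This function is a {\it density}, by which we mean a locally integrable function $f$ satisfying $f(px)=\rho(p)f(x)$ for $p\in P$.

A {\it cutoff} is a nonnegative function $\zeta\in C_c^\infty(G)$ such that $\int_P\zeta(px)\,d_rp=1$ for all $x$. Fix a right $K$-invariant cutoff $\zeta$. It is obtained by normalizing any nonnegative, right $K$-invariant function in $C_c^\infty(G)$ that does not vanish identically on any coset $Px$. For a density $f$, let
$$
I(f)=\int_G\zeta f\,d_rx .
$$
The substitutions $x\mapsto p^{-1}x$ and $p\mapsto p^{-1}$ give
\begin{equation}\label{unfold}
I(h^\#)=\int_Gh(x)\int_P\zeta(px)\,d_rp\,d_rx=\int_Gh\,d_rx .
\end{equation}
If $\zeta'$ is another cutoff and $f$ is a density, then $(\zeta'f)^\#=f$. By \eqref{unfold}, $I$ does not depend on the cutoff. Since right translates of cutoffs are cutoffs,
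\begin{equation}\label{invariance}
I(R_gf)=I(f),\qquad\text{where }R_gf(x)=f(xg).
\end{equation}
We will also need the smooth right $K$-invariant function
$$
\Theta(x)=-\int_P\zeta(px)\,\theta(p)\,d_rp .
$$
It satisfies $\Theta(px)=\theta(p)+\Theta(x)$. Thus $|\nabla\Theta|$ is left $P$-invariant, and therefore bounded.

For $t\ge0$, let $\cH_t$ be the space of all $w\in S^1_{\rm loc}(M)$ such that
\begin{equation}\label{equiv}
w(px)=\rho(p)^{1/2}e^{it\theta(p)}w(x),\qquad p\in P.
\end{equation}
For such $w$, both $|w|^2$ and $|\nabla w|^2$ are densities. Define
$$
E(t)=\inf\bigl\{I(|\nabla w|^2):\ w\in\cH_t,\ I(|w|^2)=1\bigr\}.
$$

\begin{prop}\label{band}
For every $\lambda\ge\lambda_1$ there are $t\ge0$ and a smooth $w\in\cH_t$ such that
$$
E(t)=\lambda-\lambda_*,\qquad I(|w|^2)=1,\qquad -Lw=(\lambda-\lambda_*)w .
$$
\end{prop}

\begin{proof}
We first bound $E(0)$, following the majorization principle of Herz \cite{Her}. For $0\ne\psi\in C_c^\infty(\Omega)$, the function $w=((|\psi|^2)^\#)^{1/2}$ is locally Lipschitz and belongs to $\cH_0$. The Cauchy--Schwarz inequality gives $|\nabla w|^2\le(|\nabla\psi|^2)^\#$. By \eqref{unfold} and \eqref{bottom},
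\begin{equation}\label{Ezero}
E(0)\le\lambda_1-\lambda_* .
\end{equation}
Multiplication by $e^{i(t-s)\Theta}$ maps $\cH_s$ onto $\cH_t$ and preserves $|w|$. Hence $E(t)$ is finite and
$$
\bigl|\sqrt{E(t)}-\sqrt{E(s)}\bigr|\le|t-s|\sup|\nabla\Theta| .
$$

Every compact subset of $G$ is covered by finitely many left $P$-translates of a set on which $\zeta$ is bounded away from zero. So a bound on $I(|w|^2)+I(|\nabla w|^2)$ gives a bound on $w$ in $S^1_{\rm loc}(M)$, uniformly in $t$. By local compactness, the infimum $E(t)$ is attained at some $w\in\cH_t$.

For $h\in C_c^\infty(M)$, the function
$$
v(x)=\int_Ph(px)\,\rho(p)^{-1/2}e^{-it\theta(p)}\,d_rp
$$
belongs to $\cH_t$. Moreover, $w\bar v=(w\bar h)^\#$ and $\nabla w\cdot\nabla\bar v=(\nabla w\cdot\nabla\bar h)^\#$. By \eqref{unfold}, the Euler--Lagrange equation in the direction $v$ reads
$$
\int_G\bigl(\nabla w\cdot\nabla\bar h-E(t)\,w\bar h\bigr)\,d_rx=0 .
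$$
Thus $-Lw=E(t)w$, and $w$ is smooth by \eqref{gauge} and hypoellipticity.

We claim that $E(t)\to\infty$ as $t\to\infty$. Otherwise there are $t_j\to\infty$ and normalized minimizers $w_j\in\cH_{t_j}$ that converge in $L^2_{\rm loc}(M)$. By \eqref{equiv},
$$
e^{it_j\theta(p)}=\rho(p)^{-1/2}\int_G\zeta(x)\,w_j(px)\,\overline{w_j(x)}\,d_rx ,
$$
and the right-hand side converges for each $p\in P$. Since $\theta$ is onto, $e^{it_js}$ converges for every $s\in\R$, to a limit of modulus one. By dominated convergence it also converges in $L^2(0,1)$. This contradicts the Riemann--Lebesgue lemma and proves the claim.

Since $E$ is continuous and unbounded, \eqref{Ezero} shows that it takes the value $\lambda-\lambda_*$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{proof1}
The compact case was settled in section \ref{cylinders}. Let $M$, and hence $G$, be noncompact. Take $P$ and $\theta$ from Lemma \ref{subgroup}, and take $w$ from Proposition \ref{band} with $\lambda=\lambda_k$. Define
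\begin{equation}\label{defF}
F(g)=e^{\tau(g)/2}\,R_gw\ \in\ L^2(G,\zeta\,d_rx).
\end{equation}
This map is smooth and right $K$-invariant, so it is defined on $M$. For each fixed $x$, the function $g\mapsto w(xg)$ is a left translate of $w$, and satisfies the same equation as $w$. By \eqref{gauge}, $\Delta F+\lambda F=0$. By \eqref{invariance},
$$
|F(g)|^2=e^{\tau(g)}\,I(R_g|w|^2)=e^{\tau(g)} .
$$
This function is positive, harmonic, and bounded by $e^{cd}$ for some $c$. Corollary \ref{vector} gives $\mu_{k+1}\le\lambda_k$. \qed

\subsection{Proof of Theorem \ref{main2} and Corollary \ref{cor}}\label{proof2}
Suppose, to the contrary, that $\mu_{k+1}\ge\lambda_k=\lambda$. For any continuous homomorphism $\theta\colon G\to\R$ with $|\nabla\theta|^2=\lambda-\lambda_*$, the function
\begin{equation}\label{wave}
f_\theta=e^{\tau/2+i\theta}
\end{equation}
satisfies $\Delta f_\theta+\lambda f_\theta=0$ and $|\nabla f_\theta|^2=\lambda|f_\theta|^2$. By Lemma \ref{decay}, $f_\theta\in\cS_0$.

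\medskip
\noindent{\bf Case (a).} The continuous homomorphisms $G\to\R$ form a space of dimension at least two, on which $|\nabla\theta|^2$ is a positive definite quadratic form. Since $\lambda>\lambda_*$, there are infinitely many functions \eqref{wave}. They are distinct characters of $G$, and they are real analytic. Hence they are linearly independent on $\Omega$, which contradicts Proposition \ref{filonov}(ii).

\medskip
\noindent{\bf Case (b).} The target group has no nontrivial compact subgroups. Its coordinates $\theta$ and $b$ therefore pull back to functions on $M$, and
$$
\theta(gh)=\theta(g)+\theta(h),\qquad b(gh)=b(g)+e^{a\theta(g)}b(h).
$$
We may assume that we are not in case (a), so that $\tau=\nu\theta$ for some $\nu\in\R$.

After an orthogonal change of the basis $X_j$, we have $X_1\theta=\alpha>0$ and $X_j\theta=0$ for $j\ge2$. Also $X_jb=\beta_je^{a\theta}$ with constants $\beta_j$. Put $B=b-\beta_1e^{a\theta}/(\alpha a)$. Then $X_1B=0$, and $X_jB=\beta_je^{a\theta}$ for $j\ge2$. Since the homomorphism is onto, $B$ is not constant, and so $\beta=\sum_{j\ge2}|\beta_j|^2$ is positive. For any smooth function $\psi$ on $\R$ we obtain
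\begin{align*}
\Delta\,\psi(\theta)&=\alpha^2(\psi''-\nu\psi'),\\
\Delta\bigl(\psi(\theta)|B|^2\bigr)&=\alpha^2(\psi''-\nu\psi')\,|B|^2+2\beta e^{2\theta}\psi .
\end{align*}

Choose $t>0$ with $\alpha^2t^2=\lambda-\lambda_*$, and put $s=\nu/2+it$. Then $\alpha^2|s|^2=\lambda$, and $f=e^{s\theta}=f_{t\theta}$ belongs to $\cS_0$. Let
$$
u=f\cdot\bigl(|B|^2+\gamma e^{2\theta}\bigr),\qquad \gamma=-\frac{\beta}{2\alpha^2(1+it)}\ne0 .
$$
The formulas above give
$$
\Delta u+\lambda u=fe^{2\theta}\bigl(2\beta+4\alpha^2(1+it)\gamma\bigr)=0 .
$$
The Riemannian gradient of $b$ is bounded by $Ce^{\theta}$, so $u$ and $\nabla u$ grow at most exponentially in $d$. By Lemma \ref{decay}, $u\in\cS$. Finally, $X_jf=0$ for $j\ge2$, and $X_1B=0$. Therefore
$$
q(u,f)=\int_\Omega\bigl(X_1u\;\overline{X_1f}-\lambda u\bar f\bigr)=2\alpha^2\,\bar s\,\gamma\int_\Omega e^{(2+\nu)\theta}\ne0 ,
$$
which contradicts \eqref{radical}.

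\medskip
\noindent{\bf Case (c).} Let $\bar G$ be the quotient in question. Apply Lemma \ref{subgroup} to $\bar G$, and pull the subgroup and the homomorphism back to $G$. The resulting $P$ and $\theta$ have all the properties stated in that lemma, and $\theta$ vanishes on the kernel of $G\to\bar G$. Define $t$, $w$ and $F$ as in section \ref{proof1}.

By Corollary \ref{vector}, $F(\Omega)$ spans a finite-dimensional space. A continuous function satisfying \eqref{equiv} is determined by its values on $\{\zeta>0\}$. Hence the functions $R_gw$, with $g$ in the preimage $\mathcal O\subset G$ of $\Omega$, span a finite-dimensional space $\cV$ of functions on $G$. Choose a basis $R_{g_i}w$ of $\cV$ with $g_i\in\mathcal O$. For $h$ close to the identity we have $hg_i\in\mathcal O$, and so $R_hR_{g_i}w=R_{hg_i}w\in\cV$. Since $G$ is connected, $\cV$ is invariant under all right translations. In particular, $w\in\cV$.

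By \eqref{invariance}, right translations are unitary on $\cV$ for the norm $I(|v|^2)^{1/2}$. Evaluation at the identity is a bounded functional on $\cV$, so $w(g)=R_gw(e)$ is bounded on $G$. Now \eqref{equiv} forces $\rho\equiv1$. Thus $I/I(1)$ is an invariant probability measure on $P\backslash G$, and consequently $P$ is normal. Moreover, the constants belong to $\cH_0$, so $E(0)=0<\lambda-\lambda_*$. Hence $t\ne0$.

For $v\in\cV$, $x\in G$ and $p\in P$ we have
$$
R_pv(x)=v(xpx^{-1}\cdot x)=e^{it\theta(xpx^{-1})}\,v(x).
$$
Evaluation at $x$ is a nonzero functional on $\cV$, because $\cV$ is translation invariant. Thus $e^{it\theta(xpx^{-1})}$ is an eigenvalue of $R_p$ on $\cV$ for every $x$. There are finitely many eigenvalues, $G$ is connected and $t\ne0$. It follows that $\theta(xpx^{-1})=\theta(p)$ for all $x$ and $p$.

The function $R_g\Theta-\Theta$ is left $P$-invariant, so we may define
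$$
\tilde\theta(g)=I(R_g\Theta-\Theta)/I(1),\qquad g\in G .
$$
By \eqref{invariance}, $\tilde\theta$ is a continuous homomorphism. For $p\in P$ we have $\Theta(xp)-\Theta(x)=\theta(xpx^{-1})=\theta(p)$, so $\tilde\theta$ extends $\theta$. It therefore descends to a nonzero homomorphism $\bar G\to\R$. This contradiction completes the proof of Theorem \ref{main2}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
A connected semisimple Lie group has no nonzero homomorphism to $\R$. So the first assertion follows from case (c).

Let $G$ be simply connected and solvable, with Lie algebra $\mathfrak g$ of dimension at least two. Choose an ideal $\mathfrak n$ of codimension one, and an element $X\notin\mathfrak n$. The nonzero space $\mathfrak n/[\mathfrak n,\mathfrak n]$ has a quotient $V$ on which $\operatorname{ad}X$ acts irreducibly. Then $V$ is $\R$ or $\C$, and $\operatorname{ad}X$ acts on it as multiplication by a number $a$. Since $G$ is simply connected, it maps onto the corresponding semidirect product $V\rtimes\R$.

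If $a=0$, this group is $\R^2$. If $\operatorname{Re}a\ne0$, it is of the form (b) after rescaling $X$. If $a$ is nonzero and purely imaginary, it maps onto the group of Euclidean motions of the plane, which is of the form (c).
\end{proof}

\subsection{Proof of Theorem \ref{main3}}\label{proof3}
The coefficient $X_jx_i$ is smooth and homogeneous of degree $r_i-1$. It is therefore a polynomial in the variables of weight less than $r_i$. In particular, the fields $X_j$ are divergence free and $\Delta=\sum X_j^2$. The bracket condition rules out a nonconstant function annihilated by all $X_j$. Applying this to $x_1$, we get $r_1=1$.

Suppose that $\mu_{k+1}\ge\lambda_k=\kappa^2$, where $\kappa>0$.

\medskip
\noindent{\bf Case (i), $r_2=1$.} This is the case treated in \cite{FHL}. For $l=\xi_1x_1+\xi_2x_2$, the quantity $|\nabla l|^2$ is a positive definite quadratic form in $\xi\in\R^2$. The functions $e^{il}$ with $|\nabla l|=\kappa$ belong to $\cS_0$ and are linearly independent on $\Omega$. This contradicts Proposition \ref{filonov}(ii).

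\medskip
\noindent{\bf Case (ii), $r=r_2\ge2$.} An orthogonal change of the fields $X_j$ with constant coefficients does not affect $|\nabla u|$ or $\Delta$. After such a change, a suitable multiple $x$ of $x_1$ satisfies $X_1x=1$ and $X_jx=0$ for $j\ge2$. Since $x$ is the only variable of weight less than $r$, we have $X_jx_2=\beta_jx^{r-1}$ with real constants $\beta_j$. Put $y=x_2-\beta_1x^r/r$. Then $X_1y=0$ and $X_jy=\beta_jx^{r-1}$ for $j\ge2$. As $y$ is not constant, $\beta=\sum_{j\ge2}\beta_j^2$ is positive. On functions of $x$ and $y$,
$$
\Delta u=u_{xx}+\beta x^{2r-2}u_{yy},\qquad \nabla u\cdot\nabla\bar v=u_x\bar v_x+\beta x^{2r-2}u_y\bar v_y .
$$

The plane wave $f=e^{i\kappa x}$ belongs to $\cS_0$. Let $u=e^{i\kappa x}\bigl(y^2+\eta(x)\bigr)$, where $\eta(0)=0$ and
$$
\eta'(x)=-2\beta\int_0^xe^{-2i\kappa(x-s)}s^{2r-2}\,ds .
$$
Then $\eta''+2i\kappa\eta'=-2\beta x^{2r-2}$, which means that $\Delta u+\kappa^2u=0$. Both $u$ and $\nabla u$ have polynomial growth, so $u\in\cS$ by Lemma \ref{decay}. Since $f_y=0$,
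$$
q(u,f)=\int_\Omega\bigl(u_x\bar f_x-\kappa^2u\bar f\bigr)=-i\kappa\int_\Omega\eta'(x).
$$
Integration by parts gives
\begin{align*}
\operatorname{Im}\eta'(x)&=2\beta\int_0^x\sin\bigl(2\kappa(x-s)\bigr)\,s^{2r-2}\,ds\\
&=\frac{(2r-2)\beta}{\kappa}\int_0^x\bigl(1-\cos2\kappa(x-s)\bigr)\,s^{2r-3}\,ds .
\end{align*}
The exponent $2r-3$ is odd and positive, so the last expression is positive for every $x\ne0$, of either sign. Hence
$$
\operatorname{Re}q(u,f)=\kappa\int_\Omega\operatorname{Im}\eta'(x)>0 .
$$
This contradicts \eqref{radical} and completes the proof of Theorem \ref{main3}. \qed

\end{document}
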